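\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Cinf}{\mathbb{C}_\infty}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frq}{\mathfrak{q}}
\newcommand{\GL}{\mathit{GL}}
\newcommand{\SL}{\mathit{SL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\diag}{\mathrm{diag}}
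\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[A Petersson pairing for Drinfeld cuspforms]{A Petersson pairing and a period isomorphism for Drinfeld cuspforms of level $t^r$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bF_q$ be a finite field and let $d\geq 2$. We construct an analogue of the Petersson inner product in the characteristic of $\bF_q$. It is a Hecke equivariant pairing between harmonic cocycles for $\GL_d$ over $\bF_q(t)$ with values in an algebraic representation and in its dual. We prove that it is perfect for every $d$, every representation and every level $t^r$, including level one. Consequently, periods identify Drinfeld cuspforms of rank two and level $t^r$ with modular symbols in every weight $k\geq 2$. In rank two we also characterize the levels at which the pairing is perfect for all coefficients, and we show that no pairing compatible with traces can be perfect at all levels.
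\end{abstract}

\maketitle

\section{Introduction}\label{SecIntro}

Fix a finite field $\bF_q$ of characteristic $p$. Put $A=\bF_q[t]$, $F=\bF_q(t)$ and $F_\infty=\bF_q((1/t))$. We write $v_\infty$ and $\cO_\infty$ for the valuation and the valuation ring of $F_\infty$, and $\Cinf$ for a completed algebraic closure. A prime is a monic irreducible element of $A$.

Let $d\geq 2$ and $G=\GL_d(F)$. An arithmetic subgroup is a $G$-conjugate of a subgroup of finite index of $\GL_d(A)$. For monic $\frn\in A$, the groups $\Gamma(\frn)\subseteq\Gamma_1(\frn)\subseteq\Gamma_0(\frn)$ consist of the elements of $\GL_d(A)$ which modulo $\frn$ are trivial, upper unitriangular and upper triangular, respectively.

Let $\cX$ be the Bruhat--Tits building of $\mathit{PGL}_d(F_\infty)$. A panel is a face of codimension one of a chamber, and it lies in $q+1$ chambers. A \emph{harmonic cocycle} with values in a $G$-module $V$ is a $V$-valued function $c$ on the chambers whose sum over the chambers containing any given panel is zero. The group $G$ acts on functions on chambers by
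\[
(gc)(\sigma)=(-1)^{(d-1)v_\infty(\det g)}\,g\,c(g^{-1}\sigma).
\]
This is the usual definition, with each chamber oriented by the types of its vertices. The sign is trivial on an arithmetic subgroup $\Gamma$, and the space $C(\Gamma,V)$ of $\Gamma$-invariant harmonic cocycles is defined for any $\Gamma$-module $V$. For $\Gamma'\subseteq\Gamma$ and $g\in G$, we have the trace and the Hecke operator
\[
\Tr_{\Gamma/\Gamma'}(c)=\sum_{\gamma\in\Gamma/\Gamma'}\gamma c,\qquad
T_g(c)=\Tr_{\Gamma/\Gamma\cap g\Gamma g^{-1}}(gc).
\]

For $d=2$, $k\geq 2$ and $m\in\bZ$, let $V_{k,m}$ be the dual of the space of homogeneous polynomials of degree $k-2$ in $F[X,Y]$, with the action $(g\omega)(P)=\det(g)^{1-m}\omega(P\circ g)$. Let $S_{k,m}(\Gamma)$ be the space of Drinfeld cuspforms of weight $k$ and type $m$. By a theorem of Teitelbaum \cite[Theorem 16]{Tei1}, taking residues gives a Hecke equivariant isomorphism
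\begin{equation}\label{EqnRes}
S_{k,m}(\Gamma)\simeq C(\Gamma,V_{k,m})\otimes_F\Cinf.
\end{equation}
See \cite{BGK} for the corresponding picture in higher rank.

A basic tool missing from the theory of Drinfeld cuspforms is an analogue of the Petersson inner product (see, for example, \cite[\S1]{BV}). There are two obstacles. The natural expression
\begin{equation}\label{EqnNaive}
\sum_{\sigma\bmod\Gamma}\frac{1}{|\Gamma_\sigma|}\langle c(\sigma),c'(\sigma)\rangle
\end{equation}
is undefined, because the order of the stabilizer $\Gamma_\sigma$ is divisible by $p$ in almost all terms. Moreover, there is no positivity from which to deduce nondegeneracy. We remove the first obstacle at all levels and the second at all levels $t^r$.

Let $\Sigma$ be the standard apartment of $\cX$. We call its translates under $G$ rational apartments. Its fundamental class $[\Sigma]$ is an $\bF_p$-valued harmonic cocycle, and we put $\St=\bF_p[G]\cdot[\Sigma]$. Elements of $\Hom_\Gamma(\St,V)$ are called modular symbols. For $d=2$, passing from an oriented apartment to its two ends identifies $\St$ with the module of divisors of degree zero on $\bP^1(F)$ with coefficients in $\bF_p$. We will see that the sums defining the \emph{period map}
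\[
\per:C(\Gamma,V)\to\Hom_\Gamma(\St,V),\qquad \per(c)(s)=\sum_\sigma s(\sigma)c(\sigma)
\]
are finite when $V$ is algebraic. This map commutes with Hecke operators.

\begin{thm}\label{ThmMain}
Let $d\geq 2$ and let $V$ be a finite-dimensional algebraic representation of $\GL_d$ over $F$. For every arithmetic subgroup $\Gamma$ there is a canonical bilinear pairing
\[
(-,-)_\Gamma:C(\Gamma,V)\times C(\Gamma,V^\vee)\to F,
\]
symmetric under the exchange of $V$ and $V^\vee$, with the following properties.
\begin{enumerate}
\item\label{MainAdj} For $\Gamma'\subseteq\Gamma$, the trace is adjoint to the inclusion. For $g\in G$, the operator $T_g$ is adjoint to $T_{g^{-1}}$.
\item\label{MainPerf} If $\Gamma(t^r)\subseteq\Gamma\subseteq\GL_d(A)$ for some $r\geq 0$, then the pairing is perfect and the period map is an isomorphism.
\end{enumerate}
\end{thm}

In rank two this gives an analogue of the Eichler--Shimura--Manin theory of period polynomials. For a cuspform $f$, define $r_f\in V_{k,m}\otimes\Cinf$ by
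\[
r_f(X^jY^{k-2-j})=\sum_{i\in\bZ}\mathrm{Res}_i\bigl(z^jf(z)\,dz\bigr),
\]
where $\mathrm{Res}_i$ is the coefficient of $dz/z$ on the annulus $|t|^i<|z|<|t|^{i+1}$. Let $D\subseteq\GL_2(\bF_q)$ be the diagonal subgroup, $S=\sm{0}{-1}{1}{0}$, $R=\sm{1}{-1}{1}{0}$ and $g^\iota=\det(g)g^{-1}$.

\begin{thm}\label{ThmRankTwo}
Let $d=2$, $k\geq 2$ and $\Gamma(t^r)\subseteq\Gamma\subseteq\GL_2(A)$.
\begin{enumerate}
\item\label{TwoPer} Periods give an isomorphism of Hecke modules
\[
S_{k,m}(\Gamma)\simeq\Hom_\Gamma(\St,V_{k,m}\otimes\Cinf).
\]
In level one, $f\mapsto r_f$ is an isomorphism of $S_{k,m}(\GL_2(A))$ onto
\[
\{\omega\in (V_{k,m}\otimes\Cinf)^D\mid (1+S)\omega=(1+R+R^2)\omega=0\}.
\]
\item\label{TwoSelf} Suppose that $\det^{k-2m}$ is trivial on $\Gamma$. Then $S_{k,m}(\Gamma)$ has a canonical Hecke stable filtration, each graded piece of which carries a perfect $(-1)^k$-symmetric bilinear form satisfying
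\[
\langle T_gf,f'\rangle=\langle f,T_{g^\iota}f'\rangle\quad(g\in G).
\]
The filtration is trivial if $k-1=ap^e$ with $1\leq a<p$ and $e\geq 0$.
\end{enumerate}
\end{thm}

For $\Gamma=\Gamma_0(t^r)$, the Hecke operators at primes not dividing the level are therefore self-adjoint. The filtration is needed in our construction because $V_{k,m}$ is usually not a twist of its dual. We do not prove that it splits as a filtration of Hecke modules. Nor does self-adjointness imply diagonalizability, which can fail in characteristic two \cite{LM}.

To describe other levels, call a prime $\frp$ \emph{regular} if the period map on $C(\Gamma_1(\frp),\bF_p)$ is bijective. For $d=2$ this condition involves only weight two.

\begin{thm}\label{ThmLevels}
Theorems \ref{ThmMain} and \ref{ThmRankTwo} remain true with $t^r$ replaced by $\frp^r$ for any regular prime $\frp$. For $d=2$, we also have the following.
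\begin{enumerate}
\item\label{LevClass} For nonconstant $\frn$, the pairing of level $\Gamma(\frn)$ is perfect for all algebraic $V$ if and only if $\frn$ is a power of a regular prime.
\item\label{LevTwo} A prime of degree two is regular if and only if $q$ is odd.
\item\label{LevNoGo} Any family of bilinear forms on the spaces $C(\Gamma,F)$ for which traces are adjoint to inclusions is degenerate at $\Gamma=\Gamma_0(t(t-1))$.
\end{enumerate}
\end{thm}

The closest earlier results have coefficients of characteristic zero. For $\bZ$-valued cuspidal cocycles and $d=2$, the sum \eqref{EqnNaive} is, up to normalization, the Petersson product used by Gekeler and Reversat \cite{GR}. The corresponding modular symbols are due to Teitelbaum \cite{Tei2}, and Kondo and Yasuda \cite{KY} study apartment classes for all $d$. Periods of forms of higher weight on $p$-adic Schottky groups are treated by de Shalit \cite{dS}.

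Several of our tools also have precedents. For $d=2$, the projectivity of $\St$ and the description of cocycles as coinvariants go back to Serre \cite[II.2.9]{Ser} and Teitelbaum \cite{Tei1}. For projectivity in higher rank, see \cite{BCV}. The identification $C(\Gamma_1(t),V)\simeq V$ for $d=3$ is due to B\"ockle, Gr\"af and Kaiser \cite{BGK}. Filtering cuspforms through their coefficients is the method of B\"ockle, Gr\"af and Perkins \cite{BGP}. Hattori \cite[\S4]{Hat} expresses $U_t$ at level $\Gamma_1(t)$ by an element of a group ring, proves a transposition symmetry related to it, and tests it on composition factors. We treat the period map by a group ring element in a similar way.

Here is the plan of the proof. In \S\ref{SecPoincare} we show that every invariant harmonic cocycle is a Poincar\'e series. In particular $c(\sigma)=\sum_{\gamma\in\Gamma_\sigma}\gamma w_\sigma$ for some $w_\sigma\in V$, and we use $w_\sigma$ in place of $|\Gamma_\sigma|^{-1}c(\sigma)$ in \eqref{EqnNaive}. In \S\ref{SecPairing} we find that at level $\Gamma_1(t)$ the resulting pairing is given, for every $V$, by the operator
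\[
\Theta=\sum_{\sigma\subseteq\Sigma}\ \sum_{\gamma\in\Gamma_1(t)_\sigma}\gamma.
\]
One of these stabilizers is trivial and the others are nontrivial $p$-groups, so $\Theta$ acts as the identity on the trivial module. Since $\Gamma_1(t)$ has pro-$p$ closure in $\GL_d(\bF_q[[t]])$, reduction modulo $t$ brings us back to this case. This argument takes the place of positivity. In \S\ref{SecVanishing} we study the kernel of the period map in rank two, and \S\ref{SecProof} completes the proofs.

\section{Poincar\'e series and harmonic cocycles for $\GL_d$}\label{SecPoincare}

All modules are vector spaces over $\bF_p$. For a finite group $H$, put $N_H=\sum_{h\in H}h$. An arithmetic subgroup $\Gamma$ preserves the types of vertices. Thus the stabilizer $\Gamma_\sigma$ of a chamber, which is finite, fixes $\sigma$ pointwise. We abbreviate $\Gamma_*=\Gamma_1(t)$. Its index in $\GL_d(A)$ is prime to $p$.

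Identify $\Sigma$ with $\bR^d/\bR(1,\ldots,1)$ so that $x\in\bZ^d$ corresponds to the lattice $\bigoplus_i t^{x_i}\cO_\infty$. The walls are given by $x_i-x_j=n$ with $i\neq j$ and $n\in\bZ$. If $x$ is an interior point of a chamber $\sigma\subseteq\Sigma$, then for $\gamma\in\GL_d(A)$ we have
\begin{equation}\label{EqnStab}
\gamma\sigma=\sigma\quad\Longleftrightarrow\quad\deg\gamma_{i,j}\leq x_i-x_j\ \text{ for all }i,j.
\end{equation}
Let $\sigma_0$ be the chamber $x_1<\cdots<x_d<x_1+1$. For a chamber $\sigma\subseteq\Sigma$, let $\ell(\sigma)$ be the number of walls separating it from $\sigma_0$, and let $U_\sigma$ be its stabilizer in $\Gamma_*$. We normalize $[\Sigma]$ to be $(-1)^{\ell(\sigma)}$ on $\sigma\subseteq\Sigma$ and zero elsewhere. We write $E_{i,j}$ for the matrix units.

\begin{lem}\label{LemApartment}
\begin{enumerate}
\item\label{ApFD} Every $\Gamma_*$-orbit of chambers contains exactly one chamber of $\Sigma$.
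\item\label{ApTriv} The group $U_{\sigma_0}$ is trivial.
\item\label{ApStep} Let $\sigma,\sigma'\subseteq\Sigma$ share a panel, with $\ell(\sigma')=\ell(\sigma)+1$. Then $U_\sigma\subseteq U_{\sigma'}$, and $u\mapsto u\sigma$ is a bijection from $U_{\sigma'}/U_\sigma$ to the set of the $q$ chambers other than $\sigma'$ containing this panel.
\end{enumerate}
In particular, $|U_\sigma|=q^{\ell(\sigma)}$.
\end{lem}
\begin{proof}
Assertion (\ref{ApFD}) is the Birkhoff decomposition
\[
\SL_d(F_\infty)=\coprod_w\Gamma_*wI,
\]
where $I$ is the stabilizer of $\sigma_0$ and $w$ runs through the affine Weyl group; see \cite{Abr} and \cite[Chapter 6]{AB}. Assertion (\ref{ApTriv}) follows from \eqref{EqnStab}.

For (\ref{ApStep}), write the wall of the panel as $x_i-x_j=n$, with $\sigma_0$ and $\sigma$ on the side $x_i-x_j<n$. Then $n\geq 0$, and $n\geq 1$ if $i>j$. Hence the matrices $1+\beta t^nE_{i,j}$ with $\beta\in\bF_q$ form a subgroup of $\Gamma_*$. By \eqref{EqnStab} it fixes $\sigma'$, and only its identity fixes $\sigma$. It therefore permutes the other $q$ chambers transitively. By (\ref{ApFD}), none of them is $\Gamma_*$-equivalent to $\sigma'$. Thus the stabilizer of the panel in $\Gamma_*$, which contains $U_\sigma$, equals $U_{\sigma'}$. This proves (\ref{ApStep}).
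\end{proof}

\begin{dfn}
A module $W$ over an arithmetic subgroup $\Gamma$ is \emph{admissible} if $N_HW=0$ for every finite subgroup $H\subseteq\Gamma$ of sufficiently large order which is $G$-conjugate to a subgroup of $\{1+bE_{1,2}\mid b\in F\}$.
\end{dfn}

\begin{lem}\label{LemAdmissible}
\begin{enumerate}
\item Trivial modules and finite-dimensional algebraic representations are admissible. Admissibility is preserved by subquotients and duals, and by restriction and induction between arithmetic subgroups.
\item\label{AdmFinite} If $W$ is admissible, then $N_{\Gamma_\sigma}W=0$ for all but finitely many chambers $\sigma$ of any rational apartment.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The groups $H$ are $p$-groups, which settles the trivial modules. On an algebraic representation, the entries of $1+bE_{1,2}$ are polynomials in $b$, say of degree at most $n$. If $b_1,\ldots,b_e\in F$ and $0\leq j\leq n<e$, then
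\[
\sum_{a\in\bF_p^e}(a_1b_1+\cdots+a_eb_e)^j=0,
\]
because each monomial omits some $a_i$. Hence $N_H$ acts as zero when $|H|>p^n$.

Subquotients, duals and restrictions are immediate. If $\Gamma''\subseteq\Gamma$ has finite index, then $N_H$ is a left multiple of $N_{H\cap\Gamma''}$ and $[H:H\cap\Gamma'']\leq[\Gamma:\Gamma'']$. So admissibility can be tested on $\Gamma''$. On a suitable normal subgroup $\Gamma''$, a module induced from $W$ is a finite direct sum of conjugates of $W$, and thus it is admissible.

(2) After conjugation we may assume that the apartment is $\Sigma$. Given $n$, all but finitely many of its chambers satisfy $x_i-x_j>n$ for some $i,j$. Such a chamber is fixed by $\{1+bE_{i,j}\mid b\in A,\ \deg b\leq n\}$. This group meets $\Gamma$ in a subgroup $H$ of index at most $[\GL_d(A):\GL_d(A)\cap\Gamma]$. For large $n$ we get $N_HW=0$, and hence $N_{\Gamma_\sigma}W=0$.
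\end{proof}

\begin{prop}\label{PropFree}
The $\bF_p[\Gamma_*]$-module $\St$ is free with basis $[\Sigma]$. For every arithmetic subgroup $\Gamma$, the $\bF_p[\Gamma]$-module $\St$ is finitely generated and projective.
\end{prop}
\begin{proof}
Call the chambers $\gamma\sigma_0$ with $\gamma\in\Gamma_*$ stable, and extend $\ell$ to a $\Gamma_*$-invariant function on all chambers. By Lemma \ref{LemApartment}, a chamber which is not stable has a panel whose other chambers all have smaller $\ell$. By induction on $\ell$, a harmonic cocycle vanishing on the stable chambers is zero.

The cocycle $\gamma[\Sigma]$ has value one on $\gamma\sigma_0$ and vanishes on the other stable chambers. So these cocycles are linearly independent. By Lemma \ref{LemAdmissible} (\ref{AdmFinite}) for $W=\bF_p$, any $s\in\St$ is nonzero on only finitely many stable chambers. It follows that $s=\sum_{\gamma\in\Gamma_*}s(\gamma\sigma_0)\gamma[\Sigma]$, which proves the first assertion.

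Since $[\GL_d(A):\Gamma_*]$ is prime to $p$, averaging shows that $\St$ is a direct summand of $\bF_p[\GL_d(A)]$. Restriction and conjugation give the second assertion.
\end{proof}

Let $W$ be an admissible $\Gamma$-module. We say that a $W$-valued function $x$ on chambers has \emph{rational support} if it vanishes outside finitely many rational apartments. Elements of $\St\otimes W$ are such functions. Define the \emph{Poincar\'e series} of $x$ by
\[
(P_\Gamma x)(\tau)=\sum_\sigma\Bigl(\sum_{\gamma\in\Gamma,\ \gamma\sigma=\tau}\gamma\, x(\sigma)\Bigr).
\]
If $\gamma_0\sigma=\tau$, then the inner sum equals $\gamma_0N_{\Gamma_\sigma}x(\sigma)=N_{\Gamma_\tau}\gamma_0x(\sigma)$. By Lemma \ref{LemAdmissible} (\ref{AdmFinite}), it vanishes for $\sigma$ outside a finite set independent of $\tau$. Hence $P_\Gamma x$ is a well-defined $\Gamma$-invariant function, it is supported on finitely many orbits, and
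\begin{equation}\label{EqnNorm}
(P_\Gamma x)(\tau)\in N_{\Gamma_\tau}W.
\end{equation}
For $\gamma\in\Gamma$ and an arithmetic subgroup $\Gamma'\subseteq\Gamma$, we have
\begin{equation}\label{EqnPTrace}
P_\Gamma(\gamma x)=P_\Gamma x=\Tr_{\Gamma/\Gamma'}(P_{\Gamma'}x)=P_{\Gamma'}\Bigl(\sum_{g\in\Gamma'\backslash\Gamma}gx\Bigr).
\end{equation}
If $W$ is a $G$-module, then also
\begin{equation}\label{EqnPConj}
gP_\Gamma x=P_{g\Gamma g^{-1}}(gx)\quad(g\in G).
\end{equation}
These formulas are clear when $x$ is supported on one chamber, and the general case follows by summation.

\begin{prop}\label{PropPoincare}
For every admissible $\Gamma$-module $W$, the map $P_\Gamma$ induces an isomorphism from the coinvariants $(\St\otimes W)_\Gamma$ to $C(\Gamma,W)$. Moreover, $c\mapsto c(\sigma_0)$ is an isomorphism $C(\Gamma_*,W)\to W$, and any $c\in C(\Gamma_*,W)$ satisfies
\begin{equation}\label{EqnValues}
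c(\sigma)=(-1)^{\ell(\sigma)}N_{U_\sigma}c(\sigma_0)\quad(\sigma\subseteq\Sigma).
\end{equation}
\end{prop}
\begin{proof}
First let $\Gamma=\Gamma_*$. Every panel is equivalent to a panel of $\Sigma$. So Lemma \ref{LemApartment} (\ref{ApStep}) shows that an invariant function $c$ is harmonic if and only if \eqref{EqnValues} holds. By Lemma \ref{LemApartment} (\ref{ApFD}), the value of $P_{\Gamma_*}([\Sigma]\otimes w)$ at $\sigma\subseteq\Sigma$ is $(-1)^{\ell(\sigma)}N_{U_\sigma}w$. Together with Proposition \ref{PropFree}, this proves all assertions for $\Gamma_*$.

Next let $\Gamma=\GL_d(A)$ and $h=[\Gamma:\Gamma_*]$. For $z\in\St\otimes W$, the last expression in \eqref{EqnPTrace} shows that $P_\Gamma z$ is harmonic. If it is zero, then $\sum_{g\in\Gamma_*\backslash\Gamma}gz$ vanishes in $(\St\otimes W)_{\Gamma_*}$, so $hz$ vanishes in $(\St\otimes W)_\Gamma$. If $c\in C(\Gamma,W)$, then $c=P_{\Gamma_*}z$ for some $z$, and taking the trace gives $hc=P_\Gamma z$. As $p\nmid h$, the map is bijective.

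In general we may assume $\Gamma\subseteq\GL_d(A)$ by conjugation. Let $\tilde W=\Ind_\Gamma^{\GL_d(A)}W$, with the canonical inclusion $i:W\to\tilde W$ and projection $\pi:\tilde W\to W$. By Frobenius reciprocity, they induce isomorphisms
\[
(\St\otimes W)_\Gamma\simeq(\St\otimes\tilde W)_{\GL_d(A)},\qquad C(\GL_d(A),\tilde W)\simeq C(\Gamma,W).
\]
Since $\pi\gamma i=0$ for $\gamma\notin\Gamma$, we have $P_\Gamma=\pi\circ P_{\GL_d(A)}\circ i$, and the previous case applies.
\end{proof}

\begin{cor}\label{CorExact}
On admissible $\Gamma$-modules, the functors $W\mapsto C(\Gamma,W)$ and $W\mapsto\Hom_\Gamma(\St,W)$ are direct summands of $W\mapsto W^{\oplus n}$ for some $n$. In particular they are exact. The period map is a well-defined natural transformation between them.
\end{cor}
\begin{proof}
The first two assertions follow from Propositions \ref{PropFree} and \ref{PropPoincare}. The sums defining periods are finite by \eqref{EqnNorm} and Lemma \ref{LemAdmissible} (\ref{AdmFinite}).
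\end{proof}

\section{The Petersson pairing and the period map}\label{SecPairing}

Let $K$ be a field of characteristic $p$, and let $W$ be an admissible representation of $\Gamma$ of finite dimension over $K$. We write $\langle-,-\rangle$ for the duality between $W$ and $W^\vee$.

\begin{dfn}\label{DfnPairing}
Let $c$ and $c'$ be Poincar\'e series with values in $W$ and $W^\vee$, for instance invariant harmonic cocycles. Using \eqref{EqnNorm}, choose $w_\sigma\in W$ with $c(\sigma)=N_{\Gamma_\sigma}w_\sigma$. The \emph{Petersson pairing} of $c$ and $c'$ is
\[
(c,c')_\Gamma=\sum_{\sigma\bmod\Gamma}\langle w_\sigma,c'(\sigma)\rangle\in K.
\]
\end{dfn}

\begin{lem}\label{LemUnfold}
The Petersson pairing is well defined and bilinear, and $(c,c')_\Gamma=(c',c)_\Gamma$. If $x$ has rational support, then
\begin{equation}\label{EqnUnfold}
(P_\Gamma x,c')_\Gamma=\sum_\sigma\langle x(\sigma),c'(\sigma)\rangle,
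\end{equation}
where $\sigma$ runs through all chambers.
\end{lem}
\begin{proof}
The defining sum is finite since $c'$ is supported on finitely many orbits. Write $c'(\sigma)=N_{\Gamma_\sigma}w'_\sigma$. As $N_{\Gamma_\sigma}$ is invariant under $\gamma\mapsto\gamma^{-1}$, we have
\[
\langle w_\sigma,c'(\sigma)\rangle=\langle N_{\Gamma_\sigma}w_\sigma,w'_\sigma\rangle=\langle c(\sigma),w'_\sigma\rangle.
\]
This proves independence of $w_\sigma$, bilinearity and symmetry. Taking $w_{\gamma\sigma}=\gamma w_\sigma$ gives independence of the representatives.

Neither side of \eqref{EqnUnfold} changes if we replace $x(\sigma)$ by zero whenever $N_{\Gamma_\sigma}W=0$. So we may assume that $x$ has finite support, and then that it is supported on one chamber $\sigma$. In this case we can take $w_\sigma=x(\sigma)$, and \eqref{EqnUnfold} is the definition.
\end{proof}

\begin{prop}\label{PropAdjoint}
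Let $c'\in C(\Gamma,W^\vee)$. For $\Gamma'\subseteq\Gamma$ and $c\in C(\Gamma',W)$, we have
\[
(\Tr_{\Gamma/\Gamma'}c,c')_\Gamma=(c,c')_{\Gamma'}.
\]
If $W$ is a $G$-module, then for $c\in C(\Gamma,W)$ and $g\in G$ we have
\[
(gc,gc')_{g\Gamma g^{-1}}=(c,c')_\Gamma,\qquad (T_gc,c')_\Gamma=(c,T_{g^{-1}}c')_\Gamma.
\]
\end{prop}
\begin{proof}
Write $c=P_{\Gamma'}x$. By \eqref{EqnPTrace}, both sides of the first formula equal the right-hand side of \eqref{EqnUnfold}. The second formula follows in the same way from \eqref{EqnPConj}. Combining them with the symmetry, we obtain
\[
(T_gc,c')_\Gamma=(gc,c')_{\Gamma\cap g\Gamma g^{-1}}=(c,g^{-1}c')_{g^{-1}\Gamma g\cap\Gamma}=(c,T_{g^{-1}}c')_\Gamma.\qedhere
\]
\end{proof}

\begin{prop}\label{PropPerfectPeriod}
The pairing on $C(\Gamma,W)\times C(\Gamma,W^\vee)$ is perfect if and only if the period map on $C(\Gamma,W)$ is bijective. If $W$ is trivial, then this holds if and only if the period map is injective.
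\end{prop}
\begin{proof}
By Proposition \ref{PropPoincare}, the transpose of $P_\Gamma$ identifies the dual of $C(\Gamma,W^\vee)$ with $\Hom_\Gamma(\St,W)$. By Lemma \ref{LemUnfold}, we have
\[
(c,P_\Gamma(s\otimes w'))_\Gamma=\langle\per(c)(s),w'\rangle\quad(s\in\St,\ w'\in W^\vee).
\]
Thus $c\mapsto(c,-)_\Gamma$ is identified with the period map. If $W\simeq W^\vee$, then its source and target have the same finite dimension.
\end{proof}

\begin{prop}\label{PropTheta}
Let $\Theta=\sum_{\sigma\subseteq\Sigma}N_{U_\sigma}$, which acts on any admissible $\Gamma_*$-module as a finite sum. For $c\in C(\Gamma_*,W)$ and $c'\in C(\Gamma_*,W^\vee)$, we have
\[
\per(c)([\Sigma])=\Theta c(\sigma_0),\qquad (c,c')_{\Gamma_*}=\langle\Theta c(\sigma_0),c'(\sigma_0)\rangle.
\]
In particular, the prime $t$ is regular for every $d$.
\end{prop}
\begin{proof}
The first formula follows from \eqref{EqnValues}. The second follows from the first, since $c'=P_{\Gamma_*}([\Sigma]\otimes c'(\sigma_0))$. By Propositions \ref{PropFree} and \ref{PropPoincare}, the period map of level $\Gamma_*$ is thereby identified with $\Theta:W\to W$. On $W=\bF_p$ it is multiplication by $\sum_\sigma q^{\ell(\sigma)}=1$.
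\end{proof}

The next proposition carries bijectivity from trivial coefficients to all algebraic coefficients and all powers of the level.

\begin{prop}\label{PropLift}
Let $\frp$ be a regular prime, let $\Gamma(\frp^r)\subseteq\Gamma\subseteq\GL_d(A)$ and let $V$ be a finite-dimensional algebraic representation over $F$. Then the period map on $C(\Gamma,V)$ is bijective.
\end{prop}
\begin{proof}
We may assume $r\geq 1$. Since $\Gamma(\frp^r)$ is normal in $\Gamma$, we may pass to invariants and assume $\Gamma=\Gamma(\frp^r)$.

Let $\cO$ be the localization of $A$ at $\frp$. The matrix coefficients of $V$ are regular functions on $\GL_d$, so they are $\frp$-adically bounded and continuous on $\GL_d(\cO)$. Hence $V$ has a $\GL_d(\cO)$-stable $\cO$-lattice $M_0$, and $\Gamma(\frp^e)$ acts trivially on $M_0/\frp M_0$ for some $e\geq r$. Put
\[
M=\Ind_{\Gamma(\frp^r)}^{\Gamma_1(\frp)}M_0.
\]
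It is admissible, and it is free of finite rank over $\cO$. The projection $M\to M_0$ identifies the period map on $C(\Gamma_1(\frp),M)$ with that on $C(\Gamma(\frp^r),M_0)$. By Corollary \ref{CorExact}, both functors commute with $-\otimes_\cO F$. It therefore suffices to show that
\begin{equation}\label{EqnIntegral}
\per:C(\Gamma_1(\frp),M)\to\Hom_{\Gamma_1(\frp)}(\St,M)
\end{equation}
is bijective.

The group $\Gamma_1(\frp)$ acts on the finite module $M/\frp M$ through the $p$-group $\Gamma_1(\frp)/\Gamma(\frp^e)$. Hence all composition factors of $M/\frp M$ are the trivial module $\bF_p$. Since $\frp$ is regular, exactness and the five lemma show that the period map is bijective for $M/\frp M$. By Corollary \ref{CorExact}, the map \eqref{EqnIntegral} is thus a map of finite free $\cO$-modules whose reduction modulo $\frp$ is bijective. So the ranks agree and its determinant is a unit.
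\end{proof}

\section{Cocycles of rank two with vanishing periods}\label{SecVanishing}

In this section $d=2$, so $\cX$ is a tree and its chambers are edges. For an $\bF_p$-valued function $\phi$ on vertices, put $\partial\phi(\sigma)=\phi(v')-\phi(v)$, where $v$ and $v'$ are the endpoints of $\sigma$ of types zero and one. As $q+1=1$ in $\bF_p$, the function $\partial\phi$ is harmonic if and only if
\begin{equation}\label{EqnMean}
\sum_{v'\text{ adjacent to }v}\phi(v')=\phi(v)\quad\text{for every vertex }v.
\end{equation}
We say that $\phi$ \emph{vanishes at the cusps} if it is eventually zero along every ray whose end lies in $\bP^1(F)$.

\begin{lem}\label{LemKernel}
The map $\partial$ is a bijection from the set of $\Gamma$-invariant solutions of \eqref{EqnMean} vanishing at the cusps to the kernel of the period map on $C(\Gamma,\bF_p)$.
\end{lem}
\begin{proof}
Any $c\in C(\Gamma,\bF_p)$ equals $\partial\phi$ for a function $\phi$ which is unique up to a constant. Since $c$ has finite support on each rational apartment, $\phi$ has a limit at each point of $\bP^1(F)$. The period along a rational apartment telescopes to the difference of the limits at its ends. Thus $\per(c)=0$ if and only if $\phi$ can be normalized to vanish at the cusps. The normalized function is unique, and hence $\Gamma$-invariant.
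\end{proof}

We now write down some Eisenstein cocycles modulo $p$. They are variants of the Eisenstein cochains studied in \cite{PW}. For a vector bundle $E\simeq\cO(a)\oplus\cO(b)$ on $\bP^1_{\bF_q}$ with $a\geq b$, put $\mu(E)=a$. Let $y$ be a rational point, and let $E'$ run through the $q+1$ subsheaves of $E$ whose quotient is the residue field at $y$. If $a=b$, then all $E'$ have $\mu(E')=a$. If $a>b$, then one of them contains $\cO(a)$ and the other $q$ have $\mu(E')=a-1$. In both cases,
\begin{equation}\label{EqnMu}
\sum_{E'}\mu(E')\equiv\mu(E)\bmod p.
\end{equation}

For monic $\frn$, let $\Lambda_\frn=A\oplus\frn A$. For an $\cO_\infty$-lattice $L\subseteq F_\infty^2$, let $\mu_\frn(L)\in\bF_p$ be the class of $\mu(E)$, where $E$ is the bundle glued from $\Lambda_\frn$ and $L$. A difference $\mu_\frn-\mu_{\frn'}$ depends only on the homothety class of $L$, and it is invariant under the common stabilizer of $\Lambda_\frn$ and $\Lambda_{\frn'}$. It satisfies \eqref{EqnMean}, by \eqref{EqnMu} for $y=\infty$. Note also that
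\begin{equation}\label{EqnMuValue}
\mu_\frn(\cO_\infty\oplus t^j\cO_\infty)=\max(0,j-\deg\frn)\bmod p.
\end{equation}

\begin{prop}\label{PropTwoPrimes}
Let $\frp\neq\frq$ be primes and $\phi=\mu_1-\mu_\frp-\mu_\frq+\mu_{\frp\frq}$. Then $\partial\phi$ is a nonzero element of $C(\Gamma_0(\frp\frq),\bF_p)$ all of whose periods vanish.
\end{prop}
\begin{proof}
The cases $j=0,1$ of \eqref{EqnMuValue} give the values $0,1$ of $\phi$, so $\partial\phi\neq 0$. By Lemma \ref{LemKernel}, it remains to show that $\phi$ vanishes at the cusps.

A ray with rational end is eventually given by the lattices $L_j=t^j\cO_\infty e+\cO_\infty e'$ for a basis $e,e'$ of $F^2$. In the bundle glued from $\Lambda_\frn$ and $L_j$, the degree of the subbundle defined by $Fe$ tends to infinity with $j$, while that of the quotient is constant. Hence, for large $j$, the invariant $\mu$ is the degree of this subbundle, and
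\[
\mu_1(L_j)-\mu_\frn(L_j)=\dim_{\bF_q}\bigl((Fe\cap\Lambda_1)/(Fe\cap\Lambda_\frn)\bigr)\bmod p.
\]
By the Chinese remainder theorem, this dimension for $\frp\frq$ is the sum of those for $\frp$ and $\frq$. Thus $\phi(L_j)=0$.
\end{proof}

\begin{prop}\label{PropOld}
Let $\Gamma=\Gamma_0(t(t-1))$, and let $c$ be the cocycle of Proposition \ref{PropTwoPrimes} for the primes $t$ and $t-1$. There are arithmetic subgroups $H_1,H_2,H_3$ containing $\Gamma$ such that
\[
C(\Gamma,\bF_p)=\sum_{i=1}^3C(H_i,\bF_p),\qquad \Tr_{H_i/\Gamma}(c)=0\quad(i=1,2,3).
\]
\end{prop}
\begin{proof}
Put
\[
c_1=\partial(\mu_1-\mu_t),\quad c_2=\partial(\mu_1-\mu_{t-1}),\quad c_3=\partial(\mu_{t-1}-\mu_{t(t-1)}),
\]
so that $c=c_1-c_3$. By \eqref{EqnMuValue}, the $c_i$ are nonzero. Let $H_i$ be the common stabilizer in $G$ of the two lattices occurring in $c_i$. Then $c_i\in C(H_i,\bF_p)$ and $[H_i:\Gamma]=q+1$.

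As $\gamma$ runs through $H_1/\Gamma$, the lattices $\gamma\Lambda_{t-1}$ and $\gamma\Lambda_{t(t-1)}$ run through the sublattices of $\Lambda_1$ and $\Lambda_t$ with quotient $A/(t-1)$. So \eqref{EqnMu} shows that $\Tr_{H_1/\Gamma}$ sends $c_1,c_2,c_3$ to $c_1,0,c_1$, and it kills $c$. Exchanging $t$ and $t-1$, we see that $\Tr_{H_2/\Gamma}$ sends $c_1,c_2,c$ to $0,c_2,0$. For $H_3$ we apply the same argument to $(t-1)\Lambda_1\subseteq\Lambda_{t-1}$ and $(t-1)\Lambda_t\subseteq\Lambda_{t(t-1)}$. Scaling both lattices by $t-1$ does not change $c_1$. Hence $\Tr_{H_3/\Gamma}(c_1)=c_3$ and $\Tr_{H_3/\Gamma}(c)=0$.

The first two traces show that $c_1,c_2,c$ are linearly independent. On the other hand, Frobenius reciprocity gives $C(\Gamma,\bF_p)\simeq C(\Gamma_0(t),W)$ for the permutation module $W$ on $\bP^1(A/(t-1))$. By Proposition \ref{PropPoincare}, evaluation at $\sigma_0$ embeds this space into $W^D$. The group $D$ has three orbits on $\bP^1(\bF_q)$. Thus $\dim C(\Gamma,\bF_p)\leq 3$, and $c_1,c_2,c_3$ span it.
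\end{proof}

\begin{prop}\label{PropDegreeTwo}
Let $\frp$ be a prime of degree two. The period map on $C(\Gamma_1(\frp),\bF_p)$ is injective if and only if $p\neq 2$.
\end{prop}
\begin{proof}
We determine the functions $\phi$ of Lemma \ref{LemKernel}. By \cite[II.1.6]{Ser}, every vertex is $\SL_2(A)$-equivalent to $v_j=[t^j\cO_\infty\oplus\cO_\infty]$ for a unique $j\geq 0$, which we call its height. The stabilizer of $v_0$ in $\SL_2(A)$ is $\SL_2(\bF_q)$. For $j\geq 1$, that of $v_j$ consists of the upper triangular matrices whose upper right entry has degree at most $j$. The neighbors of $v_j$ for $j\geq1$ are $v_{j+1}$ and the $q$ vertices $\sm{1}{\beta t^j}{0}{1}v_{j-1}$ with $\beta\in\bF_q$.

For $j\geq 2$, these $q$ vertices are equivalent under the normal subgroup $\Gamma(\frp)$. So at a vertex of height at least two, \eqref{EqnMean} says that $\phi$ has the same value at the higher neighbor. Given vanishing at the cusps, these equations are equivalent to the vanishing of $\phi$ in all heights $j\geq 2$.

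Identify $\Gamma_1(\frp)\backslash\SL_2(A)$ with the set of nonzero rows $(a,b)\in(A/\frp)^2$ by taking the bottom row. Let $\lambda$ run through the $q+1$ lines of the $\bF_q$-plane $A/\frp$. The $\Gamma_1(\frp)$-classes of vertices of height zero are the following:
\begin{itemize}
\item $q-1$ classes $x_\delta$, where $\delta=a\wedge b\neq 0$ in $\bigwedge^2_{\bF_q}(A/\frp)$;
\item classes $y_\lambda$, where $\bF_qa+\bF_qb=\lambda$.
\end{itemize}
Those of height one are $z_\lambda$, where $\bF_qa=\lambda$, and $w_\lambda$, where $a=0$ and $\bF_qb=\lambda$.

The neighbors of a vertex $(a,b)$ of height zero are the $(a,b)h$, with $h$ in $\SL_2(\bF_q)$ modulo its upper triangular subgroup. For $x_\delta$ they give each $z_\lambda$ once. For $y_\lambda$ they give $w_\lambda$ once and $z_\lambda$ with multiplicity $q$. The lower neighbors of a vertex $(a,b)$ of height one are the $(a,b+\beta ta)$. For $z_\lambda$ they give $y_\lambda$ and each $x_\delta$ once, since $a\wedge ta\neq0$. For $w_\lambda$ they give $y_\lambda$ with multiplicity $q$. Thus the remaining equations \eqref{EqnMean} are
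\[
\phi(w_\lambda)=\phi(y_\lambda)=0,\qquad \phi(x_\delta)=\sum_\lambda\phi(z_\lambda),\qquad \phi(z_\lambda)=\sum_\delta\phi(x_\delta).
\]
They say that all $\phi(x_\delta)$ equal some $\alpha$, that all $\phi(z_\lambda)$ equal $(q-1)\alpha=-\alpha$, and that $\alpha=-(q+1)\alpha$. A nonzero solution exists exactly when $p=2$.
\end{proof}

\section{Proof of the main theorems}\label{SecProof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
The representation $V$ is admissible by Lemma \ref{LemAdmissible}, and we take the pairing of Definition \ref{DfnPairing}. It is symmetric by Lemma \ref{LemUnfold}, and (\ref{MainAdj}) is Proposition \ref{PropAdjoint}. The prime $t$ is regular by Proposition \ref{PropTheta}. So (\ref{MainPerf}) follows from Propositions \ref{PropLift} and \ref{PropPerfectPeriod}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmRankTwo}]
(\ref{TwoPer}) The first assertion follows from \eqref{EqnRes} and Theorem \ref{ThmMain}. The value of the modular symbol of $f$ at $(\infty)-(0)$ is $\pm r_f$.

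Let $\St_0\subseteq\St$ consist of the divisors supported on $\bP^1(\bF_q)$. It has the basis $\sm{1}{b}{0}{1}[\Sigma]$, $b\in\bF_q$. Proposition \ref{PropFree} gives $\St=\bigoplus_{\gamma\in\Gamma(t)}\gamma\St_0$. Since $\GL_2(A)=\Gamma(t)\rtimes\GL_2(\bF_q)$, the module $\St$ is induced from $\St_0$. Hence modular symbols of level one are the $\GL_2(\bF_q)$-equivariant maps $\varphi:\St_0\to V_{k,m}\otimes\Cinf$.

Such a map is determined by $\omega=\varphi((\infty)-(0))$. This element satisfies the stated conditions, because $D$ fixes $0$ and $\infty$, the matrix $S$ exchanges them, and $R$ permutes $0,\infty,1$ cyclically. Conversely, let $\omega$ satisfy the conditions. Invariance under $D$ allows us to define a function $\psi$ on pairs of distinct points of $\bP^1(\bF_q)$ by $\psi(g0,g\infty)=g\omega$. As $\GL_2(\bF_q)$ is triply transitive, the other two conditions give
\[
\psi(x,y)+\psi(y,x)=0,\qquad\psi(x,y)+\psi(y,z)+\psi(z,x)=0
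\]
for all distinct $x,y,z$. So $\varphi((y)-(x))=\psi(x,y)$ defines the required map.

(\ref{TwoSelf}) We use the Jantzen filtration of $V_{k,m}$ \cite[II.8]{Jan}, which we recall. Put $n=k-2$, and let $e_0,\ldots,e_n$ be the basis dual to the monomials $X^jY^{n-j}$. Let $B$ be the polynomial ring over $\bZ$ in the entries of a generic $2\times2$ matrix $g$. Then $g$ acts on $M=\bigoplus_jBe_j$ by $(g\omega)(P)=\omega(P\circ g)$. The form
\[
\beta(\omega,\omega')=(\omega\otimes\omega')\bigl((XY'-YX')^n\bigr)
\]
is $(-1)^k$-symmetric and satisfies $\beta(g\omega,\omega')=\beta(\omega,g^\iota\omega')$. Its only nonzero values on the basis are $\beta(e_j,e_{n-j})=(-1)^{n-j}\binom{n}{j}$.

For $i\geq0$, the submodule $M^i=\{\omega\in M\mid\beta(\omega,M)\subseteq p^iB\}$ is stable under $g$ and $g^\iota$. Its image in $M/pM$ is spanned by the $e_j$ with $p^i\mid\binom nj$. Since $\beta(M^i\cap pM,M^i)\subseteq p^{i+1}B$, the form $p^{-i}\beta$ modulo $p$ descends to this image. We now specialize $g$ and twist by $\det^{1-m}$. This gives algebraic subrepresentations
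\[
V^i=\bigoplus_{p^i\mid\binom nj}Fe_j\subseteq V_{k,m}
\]
with forms $\beta_i$ satisfying $\beta_i(g\omega,\omega')=\beta_i(\omega,g^\iota\omega')$ for $g\in G$. The values on the basis show that the radical of $\beta_i$ is $V^{i+1}$.

Thus $\omega'\mapsto\beta_i(-,\omega')$ is a linear isomorphism $b_i$ from $\gr^iV=V^i/V^{i+1}$ to its dual, and $g^{-1}b_i=b_ig^\iota$. A scalar $a$ acts on $V_{k,m}$ by $a^{k-2m}$, so our assumption on $\Gamma$ makes $b_i$ equivariant for $\Gamma$.

By Corollary \ref{CorExact}, the spaces $C(\Gamma,V^i)\otimes\Cinf$ form a Hecke stable filtration of $S_{k,m}(\Gamma)$ with graded pieces $C(\Gamma,\gr^iV)\otimes\Cinf$. On the $i$-th piece, put $\langle c,c'\rangle=(c,b_ic')_\Gamma$. This form is perfect by Theorem \ref{ThmMain} (\ref{MainPerf}) for $\gr^iV$, and it is $(-1)^k$-symmetric by Lemma \ref{LemUnfold}. The adjunction formula follows from Theorem \ref{ThmMain} (\ref{MainAdj}) and $T_{g^{-1}}b_i=b_iT_{g^\iota}$. Finally, if $n+1=ap^e$ with $1\leq a<p$, then Lucas' theorem shows that no $\binom nj$ is divisible by $p$, so $V^1=0$.
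\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmLevels}]
The assumption on the level entered the two preceding proofs only through Proposition \ref{PropLift}, which holds for every regular prime. This gives the first assertion and the sufficiency in (\ref{LevClass}).

Conversely, suppose that $\frn$ is not a power of a regular prime. Then $\Gamma(\frn)$ is contained either in $\Gamma_0(\frp\frq)$ for two distinct primes or in $\Gamma_1(\frp)$ for a prime which is not regular. By Proposition \ref{PropTwoPrimes} in the first case and Proposition \ref{PropPerfectPeriod} in the second, $C(\Gamma(\frn),\bF_p)$ contains a nonzero cocycle with vanishing periods. Hence the pairing is degenerate for the trivial representation, which proves (\ref{LevClass}).

Assertion (\ref{LevTwo}) follows from Propositions \ref{PropDegreeTwo} and \ref{PropPerfectPeriod}.

For (\ref{LevNoGo}), let $[-,-]_\Gamma$ be such a family, and take $c$ and the $H_i$ as in Proposition \ref{PropOld}. For $c'\in C(H_i,F)$ we have
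\[
[c,c']_\Gamma=[\Tr_{H_i/\Gamma}(c),c']_{H_i}=0.
\]
These $c'$ span $C(\Gamma,F)=C(\Gamma,\bF_p)\otimes F$. Hence the nonzero cocycle $c$ is orthogonal to the whole space.
\end{proof}

\end{document}
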